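\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{xcolor}

\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\SM}{\mathbb{S}}
\newcommand{\TM}{\mathbb{T}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\z}{\zeta}
\newcommand{\st}{\mathrm{st}}
\newcommand{\modules}{\text{-}\mathrm{mod}}
\newcommand{\stable}{\text{-}\mathrm{stab}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fr}{Fr}

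\begin{document}

\title[The asymptotic cell category of a cyclic group]
{The asymptotic cell category of a cyclic group via the Weyl numerator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnaf\'e and Rouquier showed that Malle's $\ZM$-fusion datum for a cyclic
group is categorified by a triangulated quotient of the module category of the
Drinfeld double of a Taft algebra. We give a short, self-contained proof of
their theorem. A single invariant of modules, the analogue of the numerator in
Weyl's character formula, determines both the Grothendieck group of the quotient
and its $S$-matrix. No structure theory of the double is needed, and only the
degree zero part of its $R$-matrix is computed.
\end{abstract}

\maketitle

Each of Lusztig's families of unipotent characters of a finite reductive group
comes with a Fourier matrix and a diagonal matrix of Frobenius eigenvalues. In
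the theory of spetses of Brou\'e, Malle and Michel~\cite{bmm}, such pairs of
matrices are also attached to certain non-real reflection groups. For
imprimitive groups they were constructed by Malle~\cite{malle}. Verlinde's
formula still yields integers~\cite{cuntz}, but these can be negative, and one
speaks of a \emph{$\ZM$-fusion datum}.

Bonnaf\'e and Rouquier~\cite{br} categorified the datum of the non-trivial family
of the cyclic group of order $d$. Their category is a quotient $D(B)\stable_B$ of
the category of modules over the Drinfeld double of the Taft algebra $B$. The
purpose of this note is to give a simpler proof of their theorem, for the same
category, pivot and twist, and for all $d\ge 2$.

A $D(B)$-module $M$ has a character $\ch M$ in $\ZM[x,y]/(x^d-1,y^d-1)$, and we
work with its \emph{Weyl numerator}
$$w(M)=(x-y)\ch M.$$
It vanishes on the modules that are killed in the quotient, and it sends the
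simple modules to the binomials $x^jy^i-x^iy^j$. Together with a look at Verma
modules, this gives the Grothendieck group. Up to normalization, the $S$-matrix is
the table of values of these binomials at pairs of $d$-th roots of unity, and so
is Malle's matrix.

The treatment in~\cite{br} draws on Chen's classification of simple
modules~\cite{chen} and on results of Erdmann, Green, Snashall and Taillefer on
projective modules, extensions and tensor products~\cite{egst1,egst2}. It also
uses closed formulas for the $R$-matrix and the twist. Lacabanne obtained the
same datum by semisimplification and a general theory of slightly degenerate
categories~\cite{lac1}, and treated $G(d,1,n)$ by means of tilting modules for
quantum groups~\cite{lac2,lac3}. None of these results is used here. We quote
only textbook facts on Drinfeld doubles and triangulated quotients.

The ideas we combine have precedents. Verma modules are a standard tool for such
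doubles (see for instance~\cite{kr}). Evaluating the twist and the double
braiding on a highest weight vector is classical, and is also the method
of~\cite{br}. Cuntz~\cite{cuntz} related Malle's matrices to exterior powers and
Schur functions, and Lacabanne~\cite{lac3} related them to $\mathfrak{gl}_m$.
Alternating characters underlie the usual description of fusion rings at roots of
unity~\cite{ap}, and the computation in Lemma~\ref{lem:vanishing} is familiar from
hopfological algebra~\cite{khovanov}. Our contribution is to apply the Weyl
numerator directly to the triangulated category, where it replaces the structure
theory of $D(B)$.

\medskip

Section~\ref{sec:double} fixes the notation for $D(B)$.
Section~\ref{sec:modules} introduces the Weyl numerator and finds the simple
modules. The Grothendieck group of the quotient is determined in
Section~\ref{sec:quotient}, and its fusion datum in Section~\ref{sec:fusion}.
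Section~\ref{sec:malle} identifies this datum with Malle's and ends with the main
result, Theorem~\ref{theo:main}.

\section{The Drinfeld double of the Taft algebra}\label{sec:double}

Throughout, $d\ge2$ is an integer and $\z\in\CM$ is a primitive $d$-th root of
unity. Modules are finite dimensional over $\CM$, and $\Tr$ is the ordinary trace.

\subsection{Generators and relations}
The Taft algebra is the Hopf algebra
$$B=\CM\langle K,E\rangle/(K^d-1,\ E^d,\ KE-\z EK),$$
with $\Delta(K)=K\otimes K$ and $\Delta(E)=1\otimes E+E\otimes K$. Its dual $B^*$
is again a Taft algebra. It is generated by the linear forms
$K^*:E^nK^m\mapsto\delta_{n,0}\z^m$ and $E^*:E^nK^m\mapsto\delta_{n,1}$, subject to
$K^{*d}=1$, $E^{*d}=0$ and $E^*K^*=\z K^*E^*$. The Drinfeld double $D(B)$ is the
space $(B^*)^{\mathrm{cop}}\otimes B$, in which both factors are Hopf subalgebras
and
\begin{equation}\label{eq:double}
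hf=\sum f\bigl(S^{-1}(h_{(3)})\,?\,h_{(1)}\bigr)\,h_{(2)}
\qquad(h\in B,\ f\in B^*).
\end{equation}
Here $S$ is the antipode and $?$ marks the variable; see
\cite[\S IX.4 and \S IX.6]{kassel}. On generators, \eqref{eq:double} says that $K$
commutes with $K^*$ and that
$$KE^*=\z^{-1}E^*K,\qquad EK^*=\z^{-1}K^*E,\qquad EE^*=\z^{-1}(E^*E+K^*K-1).$$
With $L=(K^*)^{-1}$ and $F=\z E^*L$, we thus have the presentation
\begin{equation}\label{eq:relations}
\begin{gathered}
K^d=L^d=1,\qquad KL=LK,\qquad E^d=F^d=0,\qquad EF-FE=K-L,\\
KE=\z EK,\qquad LE=\z^{-1}EL,\qquad KF=\z^{-1}FK,\qquad LF=\z FL.
\end{gathered}
\end{equation}
The element $L$ is group-like and $\Delta(F)=F\otimes1+L\otimes F$. The central
element $z$ of~\cite{br} is $z=KL$.

\subsection{Braiding}
The universal $R$-matrix of $D(B)$ is the canonical element of $B\otimes B^*$
\cite[Theorem~IX.4.4]{kassel}. For $t\in\ZM/d\ZM$, let $e_t\in\CM[K]$ be the
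primitive idempotent with $Ke_t=\z^te_t$. The elements $E^ne_t$ with $0\le n<d$
form a basis of $B$. If $(\beta_{n,t})$ is the dual basis, then
\begin{equation}\label{eq:R}
R=\sum_{n,t}E^ne_t\otimes\beta_{n,t},\qquad
\beta_{0,t}=L^{-t},\qquad K\beta_{n,t}K^{-1}=\z^{-n}\beta_{n,t}.
\end{equation}
Indeed, $L^{-t}=K^{*t}$ is the algebra morphism $E\mapsto0$, $K\mapsto\z^t$, and
$KfK^{-1}=f(K^{-1}\,?\,K)$ by~\eqref{eq:double}. This is all we need to know about
$R$. It defines a braiding $c$ on $D(B)\modules$, for which $c_{N,M}c_{M,N}$ is
the action of $R_{21}R$ on $M\otimes N$.

\subsection{Pivot and twist}
One checks on generators that $S^2(b)=L^{-1}bL$. So $L^{-1}=z^{-1}K$ is a pivot.
The associated quantum traces of an endomorphism $f$ of a module are
$$\Tr_+(f)=\Tr(L^{-1}f),\qquad \Tr_-(f)=\Tr(Lf),$$
and $\dim_\pm M=\Tr_\pm(\Id_M)$. As in any pivotal category, the partial trace
$(\Id_M\otimes\Tr_+)(f)$ of an endomorphism $f$ of the module $M\otimes N$ is an
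endomorphism of the module $M$.

The Drinfeld element $u=\sum S(\beta_{n,t})E^ne_t$ is invertible, and satisfies
$S^2(b)=ubu^{-1}$ and $\Delta(u)=(R_{21}R)^{-1}(u\otimes u)$
\cite[\S VIII.4]{kassel}. Put $\theta=K^{-1}u$. Then $z\theta=Lu$ is central and
satisfies the same coproduct formula as $u$. It defines the balanced structure
attached to our pivot.

\section{$D(B)$-modules}\label{sec:modules}

\subsection{The Weyl numerator}
A vector $v$ has \emph{weight} $(r,s)\in(\ZM/d\ZM)^2$ if $Kv=\z^rv$ and
$Lv=\z^sv$. Every module $M$ is the direct sum of its weight spaces $M_{r,s}$, and
$E$ and $F$ shift weights by $(1,-1)$ and $(-1,1)$. In the ring
$\ZM[x,y]/(x^d-1,y^d-1)$, we set
$$\ch M=\sum_{r,s}\dim(M_{r,s})\,x^ry^s\qquad\text{and}\qquad w(M)=(x-y)\ch M.$$
Both are additive on short exact sequences. Since $K$ and $L$ are group-like,
$\ch$ is multiplicative on tensor products.

\begin{lem}\label{lem:vanishing}
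If a $D(B)$-module $M$ is projective over $B$, then $w(M)=0$.
\end{lem}

\begin{proof}
The algebra $B$ is free over its local subalgebra $\CM[E]$, so $M$ is free over
$\CM[E]$. Hence, for $0\le n<d$, the element $E^n$ induces an isomorphism
$M/EM\to E^nM/E^{n+1}M$ which shifts weights by $(n,-n)$. It follows that $\ch M$
is a multiple of $\sum_{n=0}^{d-1}(xy^{-1})^n$, and this sum is killed by $x-y$.
\end{proof}

\subsection{Simple modules}
Let $i,j\in\ZM/d\ZM$, and set
$$a_n=\sum_{m=0}^{n-1}(\z^{j-1-m}-\z^{i+m})
=\frac{1-\z^n}{1-\z}\,(\z^{j-n}-\z^i).$$
The \emph{Verma module} $Z_{i,j}$ has a basis $v_0,\dots,v_{d-1}$, where $v_n$ has
weight $(i+n,\,j-1-n)$ and
$$Ev_n=v_{n+1},\qquad Fv_n=a_nv_{n-1}\qquad(v_{-1}=v_d=0).$$
Since $a_0=a_d=0$, the relation $EF-FE=K-L$ amounts to
$a_n-a_{n+1}=\z^{i+n}-\z^{j-1-n}$, which holds. The other relations
in~\eqref{eq:relations} are clear. The same recursion shows that, if a vector $v$
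of weight $(i,j-1)$ in a module $M$ is killed by $F$, then $v_n\mapsto E^nv$ is a
morphism $Z_{i,j}\to M$. As a $B$-module, $Z_{i,j}\simeq Be_i$ is projective.

\begin{prop}\label{prop:simples}
The module $Z_{i,j}$ has a unique simple quotient $V_{i,j}$, and all simple
modules arise in this way. Moreover:
\begin{itemize}
\item[(a)] $V_{i,i}=Z_{i,i}$, and for $i\ne j$ there is an exact sequence
$$0\longrightarrow V_{j,i}\longrightarrow Z_{i,j}\longrightarrow V_{i,j}
\longrightarrow0.$$
\item[(b)] $w(V_{i,j})=x^jy^i-x^iy^j$.
\item[(c)] $V_{i,j}$ has a non-zero vector of weight $(j-1,i)$ killed by $E$.
\end{itemize}
\end{prop}

\begin{proof}
Let $l\in\{1,\dots,d\}$ be congruent to $j-i$ modulo $d$. The eigenvalues of $K$
on the $v_n$ are distinct, so a non-zero proper subspace stable under $K$ and $E$
is spanned by $v_n,\dots,v_{d-1}$ for some $0<n<d$. It is stable under $F$ exactly
when $a_n=0$, that is, when $n=l$.

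So $Z_{i,j}$ has a unique simple quotient, with basis the images of
$v_0,\dots,v_{l-1}$. If $l<d$, the kernel is simple and contains $v_l$, which has
weight $(j,i-1)$ and is killed by $F$. Hence the kernel is $V_{j,i}$. This
proves~(a). The sum $(x-y)\sum_{n=0}^{l-1}x^{i+n}y^{j-1-n}$ telescopes to
give~(b), and the image of $v_{l-1}$ gives~(c).

Finally, $F$ is nilpotent, so any simple module has a non-zero weight vector
killed by $F$. It is therefore a quotient of a Verma module.
\end{proof}

The unit object is $V_{0,1}$. In the notation of~\cite{br}, $V_{i,j}$ is
$M_{j-i,\,i}$, and the involution $\iota$ exchanges $i$ and $j$.

\section{The triangulated category}\label{sec:quotient}

\subsection{Definition}
The stable category of a finite dimensional Hopf algebra is triangulated, with
triangles coming from short exact sequences~\cite[\S I.2]{happel}. Let $\PC$ be
the class of $D(B)$-modules that are projective over $B$. Since $D(B)$ is free
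over $B$, restriction induces an exact functor $D(B)\stable\to B\stable$. Its
kernel is $\PC$, which is therefore a thick subcategory. We consider the Verdier
quotient~\cite{verdier}
$$\TC=D(B)\stable_B=(D(B)\stable)/\PC.$$

Tensor products and duality are exact. Moreover, $\PC$ is stable under duality and
under tensoring on either side with any module, because the class of projective
modules over the Hopf algebra $B$ has these properties. So the tensor product,
duality, braiding, pivot and twist all pass to $\TC$, and quantum traces can be
computed in $D(B)\modules$.

\subsection{Grothendieck ring}
Every distinguished triangle of $\TC$ is isomorphic to one coming from a short
exact sequence of modules. Every isomorphism of $\TC$ is a fraction of morphisms
whose cones lie in $\PC$. This gives the standard description
\begin{equation}\label{eq:gr}
\Gr(\TC)=\Gr(D(B)\modules)\big/\bigl\langle\,[P]\mid P\in\PC\,\bigr\rangle
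\end{equation}
of the Grothendieck ring of $\TC$.

\medskip
\begin{center}
\fcolorbox{black}{black!10}{\begin{minipage}{0.8\textwidth}
\textbf{Notation.} \emph{We fix a set $\Lambda$ of pairs of distinct elements of
$\ZM/d\ZM$ which contains exactly one of $(i,j)$ and $(j,i)$ whenever $i\ne j$. We
require it to contain $\lambda_0=(0,1)$.}
\end{minipage}}
\end{center}
\medskip

\begin{theo}\label{theo:basis}
The classes $[V_\lambda]$, for $\lambda\in\Lambda$, form a $\ZM$-basis of
$\Gr(\TC)$. For $i\ne j$, the formula
$$\chi_{i,j}(M)=(\ch M)(\z^{-i},\z^{-j})$$
defines a morphism of rings $\Gr(\TC)\to\CM$.
\end{theo}

\begin{proof}
The Verma modules lie in $\PC$. By Proposition~\ref{prop:simples}(a), we have
$[V_{i,i}]=0$ and $[V_{j,i}]=-[V_{i,j}]$ in $\Gr(\TC)$, so the $[V_\lambda]$ span
this group. By Lemma~\ref{lem:vanishing} and~\eqref{eq:gr}, the map $w$ is defined
on $\Gr(\TC)$. It sends the $[V_\lambda]$ to binomials with disjoint supports, so
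these classes are linearly independent.

The map $\chi_{i,j}$ is a morphism of rings on $\Gr(D(B)\modules)$. It vanishes on
$\PC$ by Lemma~\ref{lem:vanishing}, since $x-y$ does not vanish at
$(\z^{-i},\z^{-j})$.
\end{proof}

\section{Fusion datum}\label{sec:fusion}

\subsection{Definition}
Following~\cite{br}, we set, for $\lambda,\mu\in\Lambda$,
$$\SM^+_{\lambda,\mu}=\Tr_+(c_{V_\mu,V_\lambda}c_{V_\lambda,V_\mu}),\qquad
\dim\TC=\sum_{\lambda\in\Lambda}\dim_+(V_\lambda)\dim_-(V_\lambda).$$
The number $\dim\TC$ is positive, as $\dim_-$ is the complex conjugate of
$\dim_+$. The fusion datum of $\TC$ consists of the matrix
$\SM^\st=\SM^+/\sqrt{\dim\TC}$ and of the diagonal matrix $\TM^\st$ whose entry
$\TM^\st_\lambda$ is the scalar by which $(z\theta)^{-1}$ acts on $V_\lambda$.

\subsection{Twist and double braiding}

\begin{prop}\label{prop:action}
Let $V=V_{i,j}$ with $i\ne j$, and let $N$ be a $D(B)$-module. Then $z\theta$ acts
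on $V$ by $\z^{ij}$, and
$$(\Id_V\otimes\Tr_+)(c_{N,V}c_{V,N})=\chi_{i,j}(N)\Id_V.$$
\end{prop}

\begin{proof}
By Schur's lemma, both endomorphisms are scalars. We evaluate them on a non-zero
vector $v$ of weight $(r,s)=(j-1,i)$ killed by $E$. Note that $E^ne_tv=0$ unless
$(n,t)=(0,r)$. By~\eqref{eq:R},
$$z\theta\,v=L\,S(L^{-r})\,v=\z^{(r+1)s}v=\z^{ij}v.$$
Likewise, for $m\in N$, we have $R(v\otimes m)=v\otimes L^{-r}m$, so that
$$R_{21}R\,(v\otimes m)=\sum_{n,t}\beta_{n,t}v\otimes E^ne_tL^{-r}m.$$
For $0<n<d$, the vector $\beta_{n,t}v$ lies in the eigenspace of $K$ for
$\z^{r-n}\ne\z^r$, so it does not contribute to the scalar. The terms with $n=0$
add up to
$$\sum_t\z^{-st}v\otimes e_tL^{-r}m=v\otimes K^{-s}L^{-r}m.$$
The scalar is thus
$\Tr(L^{-1}K^{-s}L^{-r}|_N)=\Tr(K^{-i}L^{-j}|_N)=\chi_{i,j}(N)$.
\end{proof}

\subsection{The $S$-matrix}
Set
\begin{equation}\label{eq:U}
U_{(i,j),(i',j')}=\frac1d\bigl(\z^{ij'+ji'}-\z^{ii'+jj'}\bigr).
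\end{equation}
This changes sign when either pair is reversed. Let $\SC=(\z^{ab})_{0\le a,b<d}$.
The matrix $U=(U_{\lambda,\mu})_{\lambda,\mu\in\Lambda}$ is unitary, because $-U$
is the second exterior power of the unitary matrix $\SC/\sqrt d$. We write
$\sqrt{-\z}$ for the square root $|1-\z|/(1-\z^{-1})$ of $-\z$, which is the one
chosen in~\cite{br}.

\begin{coro}\label{coro:datum}
We have $\SM^\st=\sqrt{-\z}\;\overline U$ and $\TM^\st_{(i,j)}=\z^{-ij}$. For
$\lambda,\mu,\nu\in\Lambda$, the coefficient of $[V_\nu]$ in $[V_\lambda][V_\mu]$ is
$$\sum_{\rho\in\Lambda}
\frac{U_{\rho,\lambda}U_{\rho,\mu}\overline U_{\rho,\nu}}{U_{\rho,\lambda_0}}.$$
\end{coro}

\begin{proof}
The formula for $\TM^\st$ is in Proposition~\ref{prop:action}. Let
$\rho=(i,j)\in\Lambda$. By Proposition~\ref{prop:simples}(b),
$$\dim_+V_\rho=(\ch V_\rho)(1,\z^{-1})=\frac{\z^{-i}-\z^{-j}}{1-\z^{-1}}\ne0.$$
The numerator is the value of $x-y$ at $(\z^{-i},\z^{-j})$. So
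Proposition~\ref{prop:action} gives
\begin{equation}\label{eq:S}
\SM^+_{\rho,\mu}=\dim_+(V_\rho)\,\chi_\rho(V_\mu)
=\frac{w(V_\mu)(\z^{-i},\z^{-j})}{1-\z^{-1}}
=\frac{d}{1-\z^{-1}}\,\overline U_{\rho,\mu}.
\end{equation}
The column $\lambda_0$ of $\SM^+$ lists the $\dim_+V_\rho$. Since $U$ is unitary,
we get $\dim\TC=d^2/|1-\z|^2$, and the formula for $\SM^\st$ follows.

By~\eqref{eq:S}, we have $U_{\rho,\lambda_0}\ne0$ and
$\overline{\chi_\rho(V_\mu)}=U_{\rho,\mu}/U_{\rho,\lambda_0}$. Write
$[V_\lambda][V_\mu]=\sum_\nu n_\nu[V_\nu]$ with $n_\nu\in\ZM$. Applying the ring
morphism $\overline{\chi_\rho}$ gives
$U_{\rho,\lambda}U_{\rho,\mu}/U_{\rho,\lambda_0}=\sum_\nu U_{\rho,\nu}n_\nu$ for
all $\rho$. It remains to invert the unitary matrix $U$.
\end{proof}

\section{Comparison with Malle's $\ZM$-fusion datum}\label{sec:malle}

\subsection{Malle's matrices}
We recall the definition from~\cite[\S4]{malle}; see also~\cite[\S3 and
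\S5]{cuntz} and~\cite{br}. Let $\Psi^\#$ be the set of maps
$f:\{0,\dots,d\}\to\{0,\dots,d-1\}$ such that
$$f(0)<f(1),\qquad f(2)<\dots<f(d),\qquad
\sum_{a=0}^df(a)\equiv\frac{d(d-1)}2\pmod d.$$
Let $\varepsilon(f)$ be $-1$ raised to the number of pairs $a<b$ with $f(a)<f(b)$.
Let $\tau(d)=\prod_{0\le a<b<d}(\z^a-\z^b)$, and let $\z_*$ be a primitive
$12d$-th root of unity with $\z_*^{12}=\z$. For $f,g\in\Psi^\#$, set
\begin{align*}
\mathbf S_{f,g}&=\det\bigl(\z^{f(a)g(b)}\bigr)_{0\le a,b\le1}\cdot
\det\bigl(\z^{f(a)g(b)}\bigr)_{2\le a,b\le d},\\
\SM_{f,g}&=\frac{(-1)^{d-1}}{\tau(d)}\,\varepsilon(f)\varepsilon(g)\,
\overline{\mathbf S}_{f,g},\\
\Fr(f)&=\z_*^{d(1-d^2)}\prod_{a=0}^d\z_*^{-6(f(a)^2+df(a))}.
\end{align*}
Malle's datum is the pair $(\SM,\TM)$, where $\TM$ is the diagonal matrix with
entries $\Fr(f)$.

A map $f\in\Psi^\#$ is determined by $i=f(0)$, $j=f(1)$ and the one value $k$
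missing from $f(2),\dots,f(d)$. The congruence says that $k\equiv i+j\pmod d$. So
$\Psi^\#$ consists of one map $f_{i,j}$ for each pair $0\le i<j<d$. We set
$\sigma(f)=(-1)^k\varepsilon(f)$. The structure constants of Malle's fusion ring
are
$$N_{f,g}^h=\sum_{p\in\Psi^\#}
\frac{\SM_{p,f}\,\SM_{p,g}\,\overline\SM_{p,h}}{\SM_{p,f_{0,1}}}.$$

\begin{lem}\label{lem:malle}
For $f=f_{i,j}$ and $g=f_{i',j'}$, we have
$$\SM_{f,g}=\sigma(f)\sigma(g)\,U_{(i,j),(i',j')}\qquad\text{and}\qquad
\Fr(f)=\z^{ij}.$$
\end{lem}

\begin{proof}
Let $k$ and $k'$ be the missing values of $f$ and $g$, and let
$\delta=\det\SC=\prod_{a<b}(\z^b-\z^a)$. The second determinant in
$\mathbf S_{f,g}$ is the minor of $\SC$ obtained by deleting row $k$ and column
$k'$. Since $\SC^{-1}=\overline\SC/d$, Cramer's rule shows that it equals
$(-1)^{k+k'}\delta\z^{-kk'}/d$. As $kk'\equiv(ii'+jj')+(ij'+ji')\pmod d$, we get
$$\overline{\mathbf S}_{f,g}=(-1)^{k+k'}\,\overline\delta\;U_{(i,j),(i',j')}.$$
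The first formula follows, because
$$\overline\delta=\prod_{a<b}\z^{-a-b}(\z^a-\z^b)
=\Bigl(\prod_{a=0}^{d-1}\z^{-a}\Bigr)^{d-1}\tau(d)=(-1)^{d-1}\tau(d).$$

Now let $q(t)=t^2+dt$. Since $q(t+d)\equiv q(t)\pmod{2d}$, we have
$$q(i)+q(j)-q(k)\equiv q(i)+q(j)-q(i+j)=-2ij\pmod{2d}.$$
Also, $6\sum_{t=0}^{d-1}q(t)=d(d-1)(5d-1)$. Modulo $12d$, the exponent of $\z_*$ in
$\Fr(f)$ is therefore
$$d(1-d^2)-d(d-1)(5d-1)+12ij=12ij-6d^2(d-1)\equiv12ij.\qedhere$$
\end{proof}

\subsection{Comparison}
For $f=f_{i,j}$, define
$$\varphi(f)=\begin{cases}(i,j)&\text{if $\sigma(f)=\sigma(f_{0,1})$,}\\
(j,i)&\text{otherwise.}\end{cases}$$
We take $\Lambda=\varphi(\Psi^\#)$, which is allowed since
$\varphi(f_{0,1})=\lambda_0$.

\begin{theo}[Bonnaf\'e--Rouquier]\label{theo:main}
Equip the braided monoidal triangulated category $\TC=D(B)\stable_B$ with the
pivot $z^{-1}K$ and the balanced structure given by $z\theta$. Then $\TC$
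categorifies Malle's $\ZM$-fusion datum $(\SM,\TM)$, in the following sense.
\begin{itemize}
\item[(a)] The classes $[V_{\varphi(f)}]$, for $f\in\Psi^\#$, form a $\ZM$-basis of
$\Gr(\TC)$. The class indexed by $f_{0,1}$ is the unit, and
$$[V_{\varphi(f)}]\,[V_{\varphi(g)}]=\sum_{h\in\Psi^\#}N_{f,g}^h\,[V_{\varphi(h)}].$$
\item[(b)] For all $f,g\in\Psi^\#$,
$$\SM^\st_{\varphi(f),\varphi(g)}=\sqrt{-\z}\;\overline\SM_{f,g}
\qquad\text{and}\qquad\TM^\st_{\varphi(f)}=\overline{\Fr(f)}.$$
\end{itemize}
\end{theo}

\begin{proof}
Reversing a pair $(i,j)$ changes the sign of~\eqref{eq:U} and preserves $ij$. So
Lemma~\ref{lem:malle} gives $\SM_{f,g}=U_{\varphi(f),\varphi(g)}$ and
$\Fr(f)=\z^{ij}$ for $\varphi(f)=(i,j)$. Now apply Theorem~\ref{theo:basis} and
Corollary~\ref{coro:datum}.
\end{proof}

As in~\cite{br}, the complex conjugation in~(b) amounts to replacing $\z$ by
$\z^{-1}$. The proof also shows that $\SM$ is unitary and that the $N_{f,g}^h$ are
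integers, which recovers the cyclic case of~\cite{cuntz}.

\begin{rema}
Four conventions should be kept in mind when comparing with the arXiv version
of~\cite{br}.
\begin{itemize}
\item[(i)] The quotient by $\PC$ is called additive there, and is then used as a
triangulated category. We have read it as the Verdier quotient. The matrices
$\SM^\st$ and $\TM^\st$ do not depend on this reading.
\item[(ii)] The definition of $\SM$ is printed there with
$\delta=(-1)^{d(d-1)/2}\tau(d)$ in place of Malle's $\tau(d)$. This global sign
does not affect the $N_{f,g}^h$, and the closed formula for $\SM$ used there is
that of Lemma~\ref{lem:malle}.
\item[(iii)] The final comparison there has $\sqrt{-\z}$ on the other side of the
equality. The placement in~(b) is the one that agrees with the explicit formulas
given there for both matrices.
\item[(iv)] The representatives chosen there are either ours or all reversed, which
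gives the same matrices. Ours always include the unit object.
\end{itemize}
\end{rema}

\end{document}
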